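# Heterogeneous selection maintains polymorphism in the stochastic Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fisher–KPP equation with Wright–Fisher noise on the real line, with a selection coefficient that is a periodic or mixing random function of space. We prove that every non-trivial environment of mean zero produces coexistence once its length scale is large enough, whatever the strengths of selection and of genetic drift. Each type can invade the other, there is a polymorphic stationary distribution, and fixation on a large circle takes an exponentially long time. The proof rests on a strict inequality between two exponents: it is exponentially cheaper for an allele to cross a hostile region than to fill it.

## Introduction

Genetic drift erodes variation, and it does so most effectively in a linear habitat. There any two ancestral lineages eventually merge, so a neutral population breaks up into ever longer monomorphic stretches. The classical candidate for a counteracting force is selection whose direction changes from place to place. Without drift its effect is described by the theory of clines [18, 21]. Much less is known when both forces act.

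Klimek and Rosati [12] asked whether heterogeneous selection enhances diversity in the spatial Λ-Fleming–Viot process. In dimension one they derived, on the circle and up to a choice of units, the scaling limit

$$\partial_tX=\tfrac12\partial_x^2X+s(x)X(1-X)+\sqrt{X(1-X)}\,\dot W.\tag{1}$$

Here $X$ is the frequency of type $\mathfrak a$, $1-X$ is that of type $\mathfrak A$, and $\dot W$ is a space-time white noise. On a circle they expect one type to fix. They suggested that on the whole line selection might compensate for drift, and left this open. We prove that it does, with no lower bound on the strength of selection. If $s(x)=\xi(x/\ell)$, where $\xi\not\equiv0$ has mean zero, then the two types coexist for all large $\ell$ (Theorem 1).

The usual picture of weak selection points to the opposite conclusion. In the neutral equation the types are separated by narrow interfaces that move like Brownian motions [23], and weak selection gives these a drift [10, 16]. If the interfaces are idealised as points that annihilate on contact, a patch of length $\ell$ with $s=S>0$ retains type $\mathfrak a$ for a time of about $e^{2S\ell}$. A patch with $s=-S$ is crossed at a rate of about $e^{-2S\ell}$. At mean zero the exponents cancel exactly, and the interfaces slowly disappear. Barghathi and Vojta [3] found coarsening of this kind in a lattice model with random fields.

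The first exponent is also valid for (1) (Theorem 3). It reflects Maruyama's observation [14] that fixation probabilities do not depend on the geography. Our main finding is that the second exponent is wrong for every $S>0$. A hostile patch is crossed with probability at least $e^{-\kappa(S)\ell}$, for an explicit $\kappa(S)<2S$ (Theorem 2). The gain is only of order $S^3$ for small $S$, but it breaks the tie in favour of whichever type is rare.

Coexistence induced by habitat preference has been observed in simulations and mean-field calculations [6, 19], and a mean-field model has been analysed rigorously [5]. We know of no previous coexistence result for (1) in a stationary environment. The exponent $2S$ also appears in the WKB study of retreating fronts [15], where the dual particles are in equilibrium behind the front.

Several of our tools have earlier sources. Exponentials of the mass appear in the self-duality of [1], and their use over intervals is modelled on the empty-interval method [4, 8]. Weighted counts of discordant pairs serve as Lyapunov functions in [22]. Our induction over patches follows the strong-disorder decimation rules of [9, 11], and the multiscale step is in the spirit of [7].

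### Discussion

The following heuristic is not used in the proofs. A disfavoured allele can travel as a detached droplet, whose front is forced forward at the same speed at which its rear is eroded. Such a droplet is critical. A real interface has positive width, so the front occasionally sheds a new droplet, and any positive rate of shedding makes the population of droplets supercritical.

Our criterion is sufficient, and we do not claim that it is necessary. We do not estimate the smallest admissible $\ell$. The case of weak selection with a short correlation length remains open.

### Structure of the paper

Section 1 introduces the model and states the results. Section 2 treats finitely many patches, and Section 3 passes to the whole line and proves Theorem 1. The estimates for a single patch are proved in Sections 4 and 5. The appendix contains the basic facts about the equation.

## 1. Model and statement of main results

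### 1.1. Notation

A *state* is a measurable function $u:\mathbb R\to[0,1]$, and states are ordered pointwise. The space $M$ of continuous states carries the topology of locally uniform convergence. We write $\langle f,g\rangle=\int fg$, and $P_t$ for the heat semigroup.

A *cell* of an open interval $I$ is an interval $[j,j+1]$, $j\in\mathbb Z$, at distance at least $3$ from $I^c$. Distances between cells are measured between their left endpoints. A process *reaches* a set *by time* $t$ if it lies in that set at some integer time in $[0,t]$. Integer parts of large numbers are omitted.

### 1.2. The stochastic Fisher–KPP equation

**Definition 1.1.** Let $s$ be bounded and measurable, $u$ a state and $I$ an open interval. A solution of (1) *killed outside* $I$ is a $[0,1]$-valued random field $X$ that is continuous for $t>0$, vanishes outside $I$ and starts from $u1_I$, such that for every $f\in C_c^\infty(I)$

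$$\langle X_t,f\rangle-\int_0^t\big(\langle X_r,\tfrac12f''\rangle+\langle sX_r(1-X_r),f\rangle\big)\,dr$$

is a continuous martingale with quadratic variation $\int_0^t\langle X_r(1-X_r),f^2\rangle\,dr$. We denote its law by $\mathbf P^I_u$ and its generator by $\mathcal L$, and we drop $I$ if $I=\mathbb R$.

The next two lemmas are proved in the appendix.

**Lemma 1.2.**

i) *The solution exists, is unique in law and is strong Markov. For $I=\mathbb R$ it is Feller on $M$, and the laws of $X_t$, $t\ge1$, are tight in $M$. Moreover $\mathbf E_uX_t\ge e^{-t\|s\|_\infty}P_tu$, and $\mathbf E_uX_t\le P_tu$ if $s\le0$.*

ii) *Let $I_1,\dots,I_n\subseteq I$ be disjoint intervals, and let $u_j\le u$ and $s_j\le s$ on $I_j$. The corresponding solutions can be coupled so that $X^1,\dots,X^n$ are independent and $X^j\le X$. The same holds if $X$ solves (1) on a circle containing the $I_j$.*

iii) *Let $s\equiv-S\le0$. Let $Y$ be a system of Brownian particles, started at $x_1,\dots,x_n$, which branch in two at rate $S$ and coalesce pairwise at rate one in intersection local time. Then*

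$$\mathbf E^I_u\prod_iX_t(x_i)=E\Big[\prod_ju(Y^j_t);\ \text{no particle leaves }I\text{ before time }t\Big].$$

**Lemma 1.3.** *For each $\bar s>0$ there is a $\delta_0\in(0,\frac12]$ with the following property. Let $n\ge1$, suppose that $s\ge-\bar s/n^2$ on $(x-3n,x+3n)\subseteq I$, and let $J\subseteq[x-2n,x+2n]$ be an interval of length $n$. Then*

$$\mathbf P^I_u\Big(\int_JX_{n^2}\ge\delta_0n\Big)\ge\frac{\delta_0}n\int_{x-2n}^{x+2n}u.$$

From now on $\bar s$ is a fixed bound for all selection coefficients, and $\delta_0$ is the corresponding constant.

### 1.3. Coexistence

**Assumption 1.4.** Under $\mathbb P$, the environment $\xi:\mathbb R\to\mathbb R$ is a càdlàg random function, bounded by a deterministic constant, whose law is invariant under integer shifts. The mixing coefficient

$$\alpha(r)=\sup\big\{|\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)|:\ E\in\sigma(\xi|_{(-\infty,0]}),\ F\in\sigma(\xi|_{[r,\infty)})\big\}$$

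is $O(r^{-p})$ for some $p>0$.

This covers deterministic periodic functions, i.i.d. values on unit intervals, and bounded stationary fields with finite range of dependence. Write $[f]=\mathbb E\int_0^1f(x)\,dx$, and for $S\ge0$ set

$$\Gamma(S)=\frac{2S^3}{S^2+(4S+6)^2},\qquad\kappa(S)=2S-\Gamma(S).$$

**Theorem 1.** *Let $\xi$ satisfy Assumption 1.4 and*

$$-[\Gamma(\xi_-)]<2[\xi]<[\Gamma(\xi_+)].\tag{2}$$

*In particular, this holds whenever $[\xi]=0$ and $[|\xi|]>0$. Then there is a deterministic $\ell_0$ such that, for every $\ell\ge\ell_0$ and $s(x)=\xi(x/\ell)$, the following hold for $\mathbb P$-almost every $\xi$.*

i) *Each type can invade. If $\int u>0$, then $\liminf_{t\to\infty}\mathbf E_uX_t(x)>0$ for all $x$. If $\int(1-u)>0$, then $\limsup_{t\to\infty}\mathbf E_uX_t(x)<1$ for all $x$.*

ii) *The types coexist. If $u$ is bounded away from $0$ and $1$, no limit point of the law of $X_t$ as $t\to\infty$ charges the constant states $0$ or $1$. There is a stationary distribution on $M\setminus\{0,1\}$.*

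iii) *Fixation is exponentially slow. Consider (1) on the circle $[0,L)$, started from the restriction of a state as in ii). For some deterministic $c>0$, the probability that both types are present at time $e^{cL}$ tends to one as $L\to\infty$.*

**Remark 1.5.** The equation with diffusion term $\nu\partial_x^2X$ and noise $\sqrt{\gamma X(1-X)}\,\dot W$ reduces to (1) if space is measured in units of $2\nu/\gamma$ and time in units of $2\nu/\gamma^2$. This only changes $\ell$ and the amplitude of $\xi$. The result for mean zero therefore holds for all $\nu,\gamma>0$.

**Remark 1.6.** The functional $\int e^{-|x|}u(1-u)\,dx$ is continuous on $M$ and positive off $\{0,1\}$. For constant $u\in(0,1)$, part ii), Fatou's lemma and stationarity thus give

$$\liminf_{t\to\infty}\ \mathbb E\,\mathbf E_u\int_0^\ell X_t(1-X_t)\,dx>0.$$

For $s\equiv0$ this mean heterozygosity tends to zero, by Lemma 1.2 iii).

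### 1.4. Proof methods

The proof uses two estimates for a single patch. The first is the central one. For comparison, when $s\equiv-S$ the martingale $\exp(2S\int X_t)$ shows that a population of bounded initial mass attains mass $L$ with probability $O(e^{-2SL})$.

**Theorem 2.** *Let $s\ge-S$, with $S>0$. There is a $K$, depending only on $S$ and $\bar s$, such that for every integer $L\ge K$ there is an integer $t\le KL$ with*

$$\mathbf P_u^{(-K,L+K)}\Big(\int_L^{L+1}X_t\ge\delta_0\Big)\ge e^{-\kappa(S)L}\int_0^1u\qquad\text{for all states }u.$$

For patches of length $\ell$ we set $\delta=\ell^{-1/4}$, and say that $u$ has a *seed* in a cell $Q$ if $\int_Qu\ge\delta$.

**Theorem 3.** *Let $s\ge S>0$ on an interval $I$ of length $\ell$, and let $\zeta$ be the first time at which $X$ has no seed in any cell of $I$. There is a $C$, depending only on $S$ and $\bar s$, such that the following holds for $\ell\ge C$. From any state with a seed in a cell of $I$, with probability at least $\exp(-C\ell^{4/5})$, the killed process reaches by time $2\ell^2$ a state $v$ satisfying*

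$$\int_Iv\ge\ell-C\ell^{3/4},\qquad\mathbf P^I_v(\zeta<t)\le t\exp(-2S\ell+C\ell^{3/4})\quad\text{for all }t\ge1.$$

Accordingly, a patch with selection $\sigma$ is given the weight

$$\Lambda(\sigma)=2\sigma+\Gamma(\sigma_-),$$

which equals $2\sigma$ for $\sigma\ge0$ and $-\kappa(|\sigma|)$ for $\sigma<0$. Condition (2) says that $[\Lambda(\xi)]>0$ and $[\Lambda(-\xi)]>0$. Since the margin can be arbitrarily small, patches must be combined without any loss in the exponents.

## 2. Finitely many patches

Let $\ell$ be so large that $\delta\le\delta_0$. For a finite set $A$ of cells, let $\mathcal S_A$ be the set of states with a seed in some cell of $A$, and let $\zeta_A=\inf\{t\ge0:X_t\notin\mathcal S_A\}$. If $Q,Q'$ are cells of $I$ at distance $g$, iterating Lemma 1.3 with $n=1$ gives

$$\mathbf P^I_u(X_g\in\mathcal S_{Q'})\ge\delta\,\delta_0^{2g},\qquad u\in\mathcal S_Q.\tag{3}$$

By Lemma 1.2 ii), lower bounds for increasing events persist when the interval or the initial state is enlarged. We use this without comment.

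### 2.1. Refuges

**Definition 2.1.** Let $A$ be a finite set of cells of $I$, and put $h_t(u)=\mathbf P^I_u(\zeta_A<t)$. Given $R$ and $T$, the set of *established* states is

$$\mathcal E=\{u\in\mathcal S_A:\ h_t(u)\le t/T\text{ for all }t\ge R\}.$$

The pair $(I,A)$ is an *$(R,q,T)$-refuge* if, for every $u\in\mathcal S_A$, the process reaches $\mathcal E$ by time $R$ with $\mathbf P^I_u$-probability at least $q$.

The set $\mathcal E$ is increasing. A refuge remains one if $I$ or $R$ is enlarged, or if $q$ or $T$ is reduced. The next lemma shows that lifetimes multiply when refuges recolonise each other.

**Lemma 2.2.** *Let $(I_j,A_j)$, $j\le n$, be $(R_j,q_j,T_j)$-refuges in disjoint subintervals of $I$, with established sets $\mathcal E_j$. Let $A=\bigcup_jA_j$, and let $R\ge\max_jR_j$ be an integer. Suppose that for every $u\in\mathcal S_A$, with $\mathbf P^I_u$-probability at least $q$, the process reaches each of $\mathcal E_1,\dots,\mathcal E_n$ by time $R$. If $k\ge3$ is an integer with $k\ge\frac2q\sum_j\log T_j$, then $(I,A)$ is a $(2kR,q/2,T)$-refuge, where*

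$$T=R\prod_{j=1}^n\frac{qT_j}{6nkR}.$$

*Proof.* If $T\le2kR$, every state of $\mathcal S_A$ is established. So assume $T>2kR$. Put $\varepsilon_j=6nkR/(qT_j)$ and $\varepsilon=\prod_j\varepsilon_j=R/T$. Writing $h^j$ for the function $h$ of $(I_j,A_j)$, define

$$\mathcal B=\{u:\ h^j_{2kR}(u)\le\varepsilon_j\text{ for all }j\}.$$

*Step 1.* Let $\tau_j$ be the first integer time in $\mathcal E_j$. The function $h^j_t$ is decreasing in the state. Comparison with the process killed outside $I_j$ from time $\tau_j$ onwards therefore gives

$$\mathbf E^I_u\big[h^j_{2kR}(X_R);\tau_j\le R\big]\le\sup_{v\in\mathcal E_j}h^j_{3kR}(v)\le\frac{3kR}{T_j}=\frac{q\,\varepsilon_j}{2n}.$$

By Markov's inequality, $\mathbf P^I_u(X_R\in\mathcal B)\ge q/2$ for all $u\in\mathcal S_A$.

*Step 2.* It remains to show that the states of $\mathcal B$ are established. Let $u\in\mathcal B$. The independence in Lemma 1.2 ii) gives $h_{2kR}(u)\le\varepsilon<1$, so in particular $u\in\mathcal S_A$. By Step 1, the probability of staying in $\mathcal S_A$ until time $2kR$ while missing $\mathcal B$ at all the times $(k+1)R,\dots,2kR$ is at most

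$$(1-q/2)^k\le\prod_jT_j^{-1}\le\varepsilon.$$

Thus, with probability at least $1-2\varepsilon$, the process returns to $\mathcal B$ after a time at least $(k+1)R$ without having left $\mathcal S_A$. Iterating, for $t\ge2kR$,

$$h_t(u)\le2\varepsilon\Big\lceil\frac t{(k+1)R}\Big\rceil\le\frac{\varepsilon t}R=\frac tT.\qquad\square$$

### 2.2. Hills and valleys

Suppose that $s\ge\sigma_i$ on the patch $(i\ell,(i+1)\ell)$, where $0<|\sigma_i|\le\bar s$. This patch has weight $a_i=\Lambda(\sigma_i)\ne0$.

A *word* $\mathbf w$ is a finite sequence of consecutive patches, and its weight is the sum of their weights. It spans an interval $I_{\mathbf w}$, whose first and last cells are its *end cells*. Let $U$ and $-D$ be the largest and smallest weights of its subwords, including the empty one.

A non-empty word is a *hill* if all its prefixes and suffixes have non-negative weight. Its weight is then $U$, and $D\le U$. A *valley* is defined by reversing the signs.

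Every hill with at least two patches splits as $\mathbf w_1\mathbf w_0\mathbf w_2$, where $\mathbf w_1,\mathbf w_2$ are hills, $\mathbf w_0$ is empty or a valley and has weight $-D$, and

$$D_j\le D\le U_j\quad(j=1,2),\qquad U=U_1-D+U_2.\tag{4}$$

Indeed, if $D=0$, cut anywhere. Otherwise let $\mathbf w_0$ be a subword of minimal weight. By minimality it is a valley, and the suffixes of $\mathbf w_1$ and prefixes of $\mathbf w_2$ have non-negative weight. The words $\mathbf w_1\mathbf w_0$ and $\mathbf w_0\mathbf w_2$ have non-negative weight, so $U_j\ge D$ and the $\mathbf w_j$ are non-empty. Valleys split in the same way, with $U$ and $D$ exchanged.

Define

$$G_t(u,Q)=\sum_{0\le n<t}\mathbf P^I_u(X_n\in\mathcal S_Q),\qquad H_t(u,Q)=\mathbf P^I_u(X\text{ reaches }\mathcal S_Q\text{ by time }t).$$

We write $a\succeq b$ if $a\ge e^{-o(\ell)}b$, and $t^+$ for a time of the form $e^{o(\ell)}t$ that may change from line to line. The error terms depend only on $\bar s$ and on the sequence of values $\sigma_i$ in the word.

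**Proposition 2.3.** *Let $I\supseteq I_{\mathbf w}$.*

i) *If $\mathbf w$ is a hill, there is a set $A$ containing its end cells such that $(I_{\mathbf w},A)$ is an $(e^{D\ell+o(\ell)},e^{-o(\ell)},e^{U\ell-o(\ell)})$-refuge, and*

$$G_{t^+}(u,Q)\succeq t\qquad\text{for }u\in\mathcal S_A,\ Q\in A,\ e^{D\ell}\le t\le e^{U\ell}.\tag{5}$$

ii) *If $\mathbf w$ is a valley with end cells $Q,Q'$, in either order, then*

$$H_{t^+}(u,Q')\succeq e^{-D\ell}G_t(u,Q)\qquad\text{for all }u\text{ and }e^{U\ell}\le t\le e^{D\ell}.\tag{6}$$

*Proof.* We use two observations. First, (6) remains true with any $G_{t^+}$ on the right. To see this, divide $[0,t^+)$ into $e^{o(\ell)}$ windows of length $t$, and apply (6) at the start of the window that contributes most. Second, the adjacent end cells of neighbouring words are a bounded distance apart. By (3), passing from one to the other costs only a factor $e^{-o(\ell)}$, both in $G$ and in $H$.

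*Step 1: it suffices to treat the smallest admissible time $t_0$.* Let $K=e^{o(\ell)}$ be an integer bounding all the error factors at time $t_0$.

For (5) there is nothing to prove if $t\le2K^2t_0$. Otherwise, the process becomes established with probability at least $1/K$, and then stays in $\mathcal S_A$ for a time $t/(2K)$ with probability at least $1/2$. This period contains $t/(2K^2t_0)$ windows of length $Kt_0$. Each window that starts in $\mathcal S_A$ contributes at least $t_0/K$ to $G$, and (5) follows.

For (6), round $t$ up to a multiple of $t_0$. Put $r=e^{-D\ell}/K$, so that $rt\le2$, and let $\tau$ be the first integer time in $\mathcal S_{Q'}$. The Markov property gives

$$\mathbf P^I_u\big(jt_0\le\tau\le(j+K)t_0\big)\ge r\sum_{jt_0\le n<(j+1)t_0}\mathbf P^I_u(X_n\in\mathcal S_Q,\ \tau\ge jt_0).$$

Sum over $0\le j<t/t_0$ and write $H=H_{(K+1)t}(u,Q')$. This yields $(K+1)H\ge r(G_t(u,Q)-tH)$, and hence $H\ge rG_t(u,Q)/(K+3)$.

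*Step 2: a single patch.* Here $t_0=1$. For a valley, $G_1(u,Q)=1_{\mathcal S_Q}(u)$, and (6) follows from Theorem 2, with (3) used near the two ends. For a hill, let $A$ consist of all cells. Theorem 3 gives the refuge. The state $v$ in that theorem has a seed within distance $O(\ell^{3/4})$ of every cell, so (3) gives (5).

We now argue by induction on the number of patches.

*Step 3: longer hills.* Use the splitting (4). Let $A=A_1\cup A_2$ and $t=e^{D\ell}$. This time is admissible for all three parts.

Let $u\in\mathcal S_{A_1}$. By (5) for $\mathbf w_1$, we have $G_{t^+}\succeq t$ at the end cell next to $\mathbf w_0$. By (6) for $\mathbf w_0$, the process then reaches $\mathcal S_{A_2}$ by time $t^+$ with probability $\succeq1$. If $\mathbf w_0$ is empty, then $t=1$ and the same conclusion follows from (3). The argument also applies with the indices exchanged.

Consequently, from any $u\in\mathcal S_A$, the process reaches both $\mathcal E_1$ and $\mathcal E_2$ by time $t^+$ with probability $\succeq1$. Lemma 2.2, with $k=e^{o(\ell)}$, gives the required refuge, since

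$$T\succeq t\cdot\frac{e^{U_1\ell}}t\cdot\frac{e^{U_2\ell}}t=e^{U\ell}.$$

To obtain (5) for $Q\in A_j$, first reach $\mathcal S_{A_j}$ and then apply (5) for $\mathbf w_j$.

*Step 4: longer valleys.* Now $\mathbf w_1,\mathbf w_2$ are valleys, and $\mathbf w_0$ is empty or a hill and has weight $U$. The time $t=e^{U\ell}$ is admissible for all three parts. Let $Q$ belong to $\mathbf w_1$, and let $Q_j$ be the end cell of $\mathbf w_j$ next to $\mathbf w_0$. Apply (6) for $\mathbf w_2$, then (5) for $\mathbf w_0$ with the strong Markov property, and then (6) for $\mathbf w_1$:

$$H_{t^+}(u,Q')\succeq e^{-D_2\ell}G_{t^+}(u,Q_2)\succeq e^{-D_2\ell}\,t\,H_{t^+}(u,Q_1)\succeq e^{-(D_1-U+D_2)\ell}G_t(u,Q).$$

If $\mathbf w_0$ is empty, the middle inequality follows from (3). Since $D=D_1-U+D_2$, this is (6). $\square$

## 3. Coexistence on the line

This section proves Theorem 1. Since $1-X$ solves (1) with $-s$ in place of $s$, it suffices to treat type $\mathfrak a$ under the assumption $[\Lambda(\xi)]>0$.

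### 3.1. Chains of refuges

Call $(I,A)$ a *connected $(R,T)$-refuge* if it is an $(R,1/R,T)$-refuge and, for all $u\in\mathcal S_A$ and $Q\in A$, the process reaches $\mathcal S_Q$ by time $R$ with $\mathbf P^I_u$-probability at least $1/R$.

**Lemma 3.1.** *Let $(I_j,A_j)$, $j\le n$, be connected $(R,T_j)$-refuges in disjoint subintervals of $I$, with $\operatorname{dist}(A_j,A_{j+1})\le g$. Suppose that*

$$R\ge\max\Big\{100,\ n,\ \sum_j\log T_j,\ \delta^{-1}\delta_0^{-2g}\Big\},\qquad T_j\ge R^9.$$

*Then $(I,\bigcup_jA_j)$ is a connected $\big(R^{10},\prod_j(T_jR^{-12})\big)$-refuge.*

*Proof.* From $\mathcal S_{A_j}$ the process reaches $\mathcal E_{j\pm1}$ by time $3R$ with probability at least $R^{-3}$: it seeds the nearest cell, crosses the gap by (3), and becomes established. From $\mathcal E_j$ it stays in $\mathcal S_{A_j}$ for a time $3R^5$, except with probability $3R^{-4}$. This allows $R^4$ attempts. So it fails to reach $\mathcal E_{j\pm1}$ by time $3R^5$ with probability at most $3R^{-4}+e^{-R}\le R^{-3}$.

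After the first establishment, at most $2n$ such steps visit all the $\mathcal E_j$. Thus all of them are reached by time $R^7$ with probability at least $1/(2R)$. This gives the connectivity. Lemma 2.2, with $R^7$ in place of $R$, $q=1/(2R)$ and $k=4R^2$, gives the rest, because $48nR^{10}\le R^{12}$. $\square$

### 3.2. Good blocks

Take $\bar s=\|\xi\|_\infty+1$. For an integer $m$, let $\sigma_i$ be the largest element of $m^{-1}(\mathbb Z+\frac12)$ not exceeding the infimum of $\xi$ on $(i/m,(i+1)/m)$, and let $a_i=\Lambda(\sigma_i)$. By bounded convergence we can fix $m$ such that

$$\bar a:=\frac1m\sum_{i=0}^{m-1}\mathbb Ea_i>0.$$

We replace $\ell$ by $m\ell$ in the definition of $s$, so that $s\ge\sigma_i$ on $(i\ell,(i+1)\ell)$. Set

$$\mu=\bar a/2,\qquad c_0=1+2\log(1/\delta_0),\qquad c_1=\lceil200c_0/\mu\rceil+10.$$

Then $\delta^{-1}\delta_0^{-2g}\le e^{c_0g}$ for $g\ge\ell$. We choose, in this order, a large integer $n_0$, a large multiple $N$ of $m$, and a large $\ell$. Define

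$$n_k=2^kn_0,\qquad L_0=N\ell,\qquad L_{k+1}=n_kL_k,$$

$$g_k=4c_1L_k/n_k,\qquad R_k=e^{2c_0g_k},\qquad\mu_k=\tfrac\mu2(1+2^{-k}).$$

Note that $g_{k+1}=2c_1L_k$.

A *$k$-block* is an interval $(jL_k,(j+1)L_k)$. Put $\eta=\min(\mu,1)/n_0$. A $0$-block is *good* if, for every $j$, each of its subwords with $j$ patches has weight at least $j\bar a-\eta N$. A $(k+1)$-block is *good* if it does not contain two non-adjacent bad $k$-blocks.

Let $p_k$ be the probability that a $k$-block is bad. By the ergodic theorem, $p_0\le n_0^{-4}$ for large $N$. Moreover

$$p_{k+1}\le n_k^2\big(p_k^2+\alpha(L_k/(m\ell))\big).$$

Since $L_k/L_0$ grows faster than any power of $n_k$, for large $N$ the mixing term is at most $n_k^{-8}$ for all $k$. By induction,

$$p_k\le n_k^{-4}.\tag{7}$$

**Lemma 3.2.** *Every good $k$-block $I$ has a set $A$ of cells, coming within distance $g_k$ of both ends of $I$, such that $(I,A)$ is a connected $(R_k,e^{\mu_kL_k})$-refuge.*

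*Proof. Step 1: $k=0$.* A subword of maximal weight is a hill with $U\ge(\bar a-\eta)N>\mu N$ and $D\le\eta N$. The prefix and suffix that it omits have non-positive weight, so each has at most $\eta N/\bar a$ patches. Proposition 2.3 i) gives the refuge, and (5) with $t=e^{D\ell}$ gives the connectivity. Only finitely many sequences $(\sigma_i)$ of length $N$ occur, so one threshold for $\ell$ serves for all of them.

*Step 2: runs of good blocks.* Assume the claim for $k$, and consider $n\le n_k$ consecutive good $k$-blocks. We apply Lemma 3.1 with $R=R_k$ and $g=2g_k$. The condition $T_j\ge R^9$ holds for large $n_0$. The other conditions hold for large $\ell$, uniformly in $k$, since $g_k\ge\max(\ell,n_k)$ and $L_{k+1}\le g_k^3$. With the union of the sets $A$, the run is therefore a connected refuge with parameters

$$\big(R_k^{10},\ e^{n\mu_k'L_k}\big),\qquad\mu_k'=\mu_k-96c_0c_1/n_k\ge\mu/4.\tag{8}$$

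*Step 3: the induction.* Note that $\mu_k-\mu_{k+1}=\mu n_0/(4n_k)$. Put $R'=e^{4c_0L_k}$. For large $n_0$ we have $g_k\le L_k$ and $R_k^{10}\le R'$, and also $(R')^{10}\le R_{k+1}$.

If all sub-blocks of a $(k+1)$-block are good, we take the refuge (8), which has the required properties.

In any other good $(k+1)$-block, removing two adjacent sub-blocks leaves two runs of good ones. Discard a run if it has fewer than $c_1$ blocks; this happens to at most one of them. By (8), each remaining run has lifetime at least $e^{c_1\mu L_k/4}\ge(R')^9$. Lemma 3.1, with $R=R'$ and $g=4L_k$, gives a connected $(R_{k+1},T)$-refuge with

$$\log T\ge(n_k-2-c_1)\mu_k'L_k-96c_0L_k\ge(\mu_k-C/n_k)L_{k+1}.$$

Here $C$ depends only on $\mu$, $c_0$ and $c_1$. For $n_0\ge4C/\mu$ the right side is at least $\mu_{k+1}L_{k+1}$. Finally, the set $A$ comes within $(c_1+2)L_k+g_k\le g_{k+1}$ of both ends. $\square$

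### 3.3. Proof of Theorem 1

Let $\Omega_k$ be the event that, for every $i\ge k$, all $i$-blocks in $(0,L_{i+1})$ are good. By (7), $\mathbb P(\Omega_k)\uparrow1$.

On $\Omega_k$, let $A_i$ be the set constructed above for the block $(0,L_i)$, $i\ge k$. Let $\mathcal E_i$ be its established set for the parameters $R_i$ and $T_i=e^{\mu L_i/2}$. By construction $A_i\subseteq A_{i+1}$.

**Proposition 3.3.** *There are deterministic $\varepsilon_k\to0$ such that, on $\Omega_k$,*

$$\inf_{t\ge0}\ \inf_{u\in\mathcal E_k}\mathbf P_u(X_t\in\mathcal S_{A_k})\ge1-\varepsilon_k,\tag{9}$$

$$\liminf_{L\to\infty}\ \inf_{u\in\mathcal E_k}\mathbf P^{(0,L)}_u\big(X_t\ne0\text{ for all }t\le e^{\mu L/16}\big)\ge1-\varepsilon_k.\tag{10}$$

*Proof.* Put $r_i=R_i^{11}$ and $t_i=r_i^3$. By (8), from $\mathcal S_{A_{i+1}}$ each of $\mathcal E_i$ and $\mathcal E_{i+1}$ is reached by time $r_i$ with probability at least $1/r_i$. We have the following two bounds.

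(a) The probability of staying in $\mathcal S_{A_{i+1}}$ throughout a given time interval of length $t_i$ without visiting $\mathcal E_i$ is at most $e^{-r_i/2}$. The same holds with $\mathcal E_{i+1}$ in place of $\mathcal E_i$.

(b) From $\mathcal E_i$, the probability of leaving $\mathcal S_{A_i}$ before time $2t_i$ is at most $2t_i/T_i$.

For large $n_0$ we have $t_i\le T_i^{1/2}$, so $\varepsilon_k=2\sum_{i\ge k}(e^{-r_i/2}+2t_i/T_i)$ tends to zero.

*Step 1: going up.* Start in $\mathcal E_k$. If the process stays in $\mathcal S_{A_i}\subseteq\mathcal S_{A_{i+1}}$ until time $2t_i$, then, outside the exceptional events in (a) and (b), it visits $\mathcal E_{i+1}$ and stays in $\mathcal S_{A_{i+1}}$ until time $2t_{i+1}$. Hence, with probability at least $1-\varepsilon_k/2$,

$$\zeta_{A_i}\ge2t_i\qquad\text{for all }i\ge k.\tag{11}$$

*Step 2: going down.* Given $t$, let $j\ge k$ be minimal with $t\le2t_j$. On the event (11), the process is in $\mathcal S_{A_j}$ throughout $[0,t]$.

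Let $k\le i<j$, and suppose that it is in $\mathcal S_{A_{i+1}}$ throughout $[t-2t_i,t]$. Outside the exceptional events in (a) and (b), it visits $\mathcal E_i$ during $[t-2t_i,t-t_i]$, and is then in $\mathcal S_{A_i}$ throughout $[t-t_i,t]$. Since $t_i\ge2t_{i-1}$, this can be iterated down to $i=k$, which proves (9).

*Step 3: finite intervals.* Let $L_j\le L<L_{j+1}$. Step 1 applies up to level $j$ to the process killed outside $(0,L)$. By (8), the $j$-blocks contained in $(0,L)$ form a connected $(R_j^{10},e^{\mu L/8})$-refuge whose set of cells contains $A_j$. As in (a), the probability of staying in $\mathcal S_{A_j}$ until time $t_j$ without becoming established in this refuge is at most $e^{-r_j/2}$. For large $n_0$ we have $e^{\mu L/16}\ge R_j^{10}$. So an established population dies out before time $e^{\mu L/16}$ with probability at most $e^{-\mu L/16}$. This proves (10). $\square$

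*Proof of Theorem 1. Step 1: invasion.* Almost surely $\Omega_k$ holds for some $k$ with $\varepsilon_k<1$. If $\int u>0$, then by Lemma 1.3 the process reaches $\mathcal S_{A_k}$, and hence $\mathcal E_k$, in bounded time with positive probability. By (9), $\liminf_t\mathbf P_u(X_t\in\mathcal S_{A_k})>0$. Since $\mathbf E_uX_{t+1}(x)\ge e^{-\bar s}\,\mathbf E_uP_1X_t(x)$, part i) follows.

*Step 2: coexistence.* Let $u\ge p>0$, and let $k$ be large. Mixing implies ergodicity of every integer shift of $\xi$. So, almost surely, there are infinitely many $j\ge0$ for which $\Omega_k$ holds with the origin moved to $jL_k$.

The corresponding intervals $(jL_k,(j+1)L_k)$ are disjoint. In each of them the killed process becomes established by time $R_k+1$ with probability at least $\delta_0p/R_k$. By Lemma 1.2 ii), there is a finite family of these intervals such that $X$ becomes established in one of them by that time with probability at least $1-\varepsilon_k$. If the bounded interval $J_k$ contains this family, (9) gives

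$$\liminf_{t\to\infty}\mathbf P_u\Big(\int_{J_k}X_t\ge\delta\Big)\ge1-2\varepsilon_k.$$

The set $\{v\in M:\int_{J_k}v\ge\delta\}$ is closed and excludes $0$. Letting $k\to\infty$, no limit point of the laws of $X_t$, or of their time averages, charges $0$. By symmetry none charges $1$ when $\sup u<1$. Limit points of the time averages exist and are stationary, by tightness and the Feller property. This proves ii).

*Step 3: the circle.* Repeat Step 2 with (10) in place of (9), comparing with the processes killed outside $(jL_k,L)$. For large $L$ each of these finitely many intervals has length at least $L/2$. This proves iii) with $c=\mu/32$. $\square$

## 4. Crossing a hostile patch

This section proves Theorem 2. By comparison we may assume that $s\equiv-S$. Set

$$\lambda=2S,\qquad b=\frac\lambda{4(\lambda+3)},\qquad\theta=\frac\lambda{1+b^2}=\kappa(S).$$

**Proposition 4.1.** *There are $c,\rho>0$ such that, for every compactly supported state $u$ and all $t\ge0$,*

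$$\mathbf E_u\int e^{\theta x}X_t(x)\,dx\ge c\,e^{\rho t}\int e^{\theta x}u(x)\,dx.$$

*Proof. Step 1: the functional.* Let $\epsilon=b\theta$ and $\beta=\theta+\epsilon$. Since $b<1/4$, we have $\beta>\lambda$. Write $\bar u(y)=\frac12\int_{y-1}^{y+1}u$, and define

$$Z(y,x)=\exp\Big(\lambda\int_y^x\bar u\Big),\qquad\Phi(u)=\iint_{y<x}e^{\beta y-\epsilon x}\big(Z(y,x)-1\big)\,dy\,dx.$$

We have $Z(y,x)-1=\lambda\int_y^xZ(y,r)\bar u(r)\,dr$ and $1\le Z(y,r)\le e^{\lambda(r-y)}$. Integrating first over $y<r<x$ gives

$$\frac\lambda{\beta\epsilon}\int e^{\theta r}\bar u\,dr\le\Phi(u)\le\frac\lambda{(\beta-\lambda)\epsilon}\int e^{\theta r}\bar u\,dr.\tag{12}$$

Since $\int e^{\theta r}\bar u$ is a constant multiple of $\int e^{\theta r}u$, it suffices to show that $\mathbf E_u\Phi(X_t)\ge e^{\rho t}\Phi(u)$.

*Step 2: the drift of $Z$.* Fix $y<x$, and let $u$ be continuous. Then $\int_y^x\bar u=\langle u,f\rangle$, where $f(z)=\frac12|[y,x]\cap[z-1,z+1]|$. The martingale problem extends to this piecewise linear test function by mollification, with $\langle u,f''\rangle=\bar u'(x)-\bar u'(y)$. Itô's formula and $\lambda=2S$ give

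$$\mathcal LZ=Z\Big[\frac\lambda2\big(\bar u'(x)-\bar u'(y)\big)-\frac{\lambda^2}2\big\langle u(1-u),f(1-f)\big\rangle\Big].$$

The function $f(1-f)$ is at most $1/4$, and it vanishes outside $[y-1,y+1]\cup[x-1,x+1]$. Put $q=\bar u(1-\bar u)$. By Jensen's inequality,

$$\big\langle u(1-u),f(1-f)\big\rangle\le\tfrac12\big(q(x)+q(y)\big).$$

On the other hand, for $\mathcal A=\frac12(\partial_y^2+\partial_x^2)+\frac\lambda2(\partial_y-\partial_x)$, direct differentiation gives

$$\mathcal AZ=Z\Big[\frac\lambda2\big(\bar u'(x)-\bar u'(y)\big)-\frac{\lambda^2}2\big(q(x)+q(y)\big)\Big].$$

Since $Z\ge1$, we conclude that

$$\mathcal LZ\ge\mathcal AZ+\frac{\lambda^2}4q(y).\tag{13}$$

*Step 3: integration.* We integrate (13) against $e^{\beta y-\epsilon x}$ over $\{y<x\}$.

To justify this, let $v=\bar u+|\bar u'|$. Then $\mathcal LZ$ and each term of $\mathcal AZ$ are bounded by $CZ(v(x)+v(y))$. For the term with $v(x)$ use $Z\le e^{\lambda(x-y)}$. For the term with $v(y)$ write $Z=1+(Z-1)$ and use (12). All the integrals are thus bounded by $C\int e^{\theta r}u$. At $u=X_t$ this has locally bounded expectation, since $\mathbf E_uX_t\le P_tu$. So Fubini's theorem and integration by parts apply.

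On the diagonal, $Z=1$ and $\partial_xZ=-\partial_yZ=\lambda\bar u$. Integrating by parts, we obtain

$$\mathcal L\Phi\ge\rho\,\Phi-\lambda\int e^{\theta y}\bar u\,dy+\frac{\lambda^2}{4\epsilon}\int e^{\theta y}q\,dy,\tag{14}$$

where

$$2\rho=\beta^2+\epsilon^2-\lambda(\beta+\epsilon)=2\epsilon^2-(\lambda-\theta)(\theta+2\epsilon)=b^2\theta^2(1-2b)>0.$$

*Step 4: heterozygosity pays for the boundary term.* Since $|\bar u'|\le\frac12$, we have $q\ge-2q\bar u'=-2(\bar u^2/2-\bar u^3/3)'$. Hence

$$\int e^{\theta y}q\ge2\theta\int e^{\theta y}\Big(\frac{\bar u^2}2-\frac{\bar u^3}3\Big)\ge\frac\theta3\int e^{\theta y}\bar u^2.$$

As $\bar u=q+\bar u^2$, it follows that

$$\lambda\int e^{\theta y}\bar u\le\frac{\lambda(\theta+3)}\theta\int e^{\theta y}q\le\frac{\lambda(\lambda+3)}\theta\int e^{\theta y}q=\frac{\lambda^2}{4\epsilon}\int e^{\theta y}q.$$

Thus (14) gives $\mathcal L\Phi\ge\rho\Phi$, and Gronwall's inequality concludes the proof. $\square$

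*Proof of Theorem 2. Step 1.* Start the dual of Lemma 1.2 iii) from one particle at $0$. Let $\gamma_t(dz)$ be the probability that at time $t$ it consists of a single particle, located in $dz$. This measure is symmetric. By duality,

$$r^{-1}\mathbf E_{ru}X_t(x)\downarrow\int u(x+z)\,\gamma_t(dz)\qquad\text{as }r\downarrow0.$$

Proposition 4.1 and dominated convergence give $\int e^{\theta z}\gamma_t(dz)\ge ce^{\rho t}$.

Fix an integer $t_0$ for which this exceeds one. Let $\gamma$ be defined like $\gamma_{t_0}$, with the extra requirement that all particles stay in $[-K_0,K_0]$. For a large integer $K_0$ we still have $\int e^{\theta z}\gamma(dz)>1$, while $\gamma(\mathbb R)<1$. So $e^{\theta'z}\gamma(dz)$ is a probability measure for some $\theta'\in(0,\theta)$. Its mean is positive, by the symmetry of $\gamma$.

*Step 2.* Let $(\Sigma_n)$ be a random walk with this step distribution. With positive probability it never becomes negative, and it moves at positive speed. Hence there are $c_2,K_1>0$ such that, for every large $L$, some $n\le K_1L$ satisfies

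$$P\big(\Sigma_n\ge L,\ \ \Sigma_i\in[0,L+K_0]\text{ for all }i\le n\big)\ge c_2/L.$$

Let $I=(-K,L+K)$ with $K\ge2K_0+5$. In the duality formula for $\mathbf E^I_uX_{nt_0}(x)$, keep only the event defining $\gamma$ in each of the $n$ time intervals. Integrating over $x$ and reversing the order of the steps gives

$$\mathbf E^I_u\int_L^{L+K_0+1}X_{nt_0}\ge\frac{c_2}L\,e^{-\theta'(L+K_0)}\int_0^1u.$$

One of the $K_0+1$ cells carries its share of this expectation. The bound in Lemma 1.3 is linear in the mass. So at most $K_0+1$ applications of that lemma produce mass $\delta_0$ in $[L,L+1]$, with probability at least a constant times the right side. The time can be taken to be $nt_0+K_0+1$, because the lemma also allows the mass to remain in the same cell. Since $\theta'<\kappa(S)$, the theorem follows for large $K$. $\square$

## 5. Survival in a favourable patch

*Proof of Theorem 3.* The set of states $v$ in the statement is increasing. By comparison we may therefore assume that $s\equiv S$. For simplicity of notation let $I=(0,\ell)$. Recall that $\delta=\ell^{-1/4}$.

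*Step 1: a corrector.* Choose smooth functions $\phi,\psi$ with values in $[0,1]$ as follows. The function $\phi$ has compact support in $I$ and equals one on $[\delta\ell,\ell-\delta\ell]$. The function $\psi$ is supported in $[2\delta\ell,\ell-2\delta\ell]$ and equals one on $[3\delta\ell,\ell-3\delta\ell]$. We can arrange that $\|\phi''\|_{L^1}+\|\psi''\|_{L^1}\le C/(\delta\ell)=C\delta^3$.

Let $\chi(z)=\frac12(2-|z|)_+^2$. Then $\int\chi\le3$, and $\chi''$ equals $1_{(-2,2)}$ minus a point mass of size $4$ at the origin. Define $\mathcal H=\langle u(1-u),\phi\rangle$ and

$$\mathcal C=\iint\psi\big(\tfrac{x+y}2\big)\chi(x-y)\,u(x)(1-u(y))\,dx\,dy,\qquad\mathcal D=\iint_{|x-y|<2}\psi\big(\tfrac{x+y}2\big)\,u(x)(1-u(y))\,dx\,dy.$$

We have $0\le\mathcal C\le3\ell$, and the functional derivative of $\mathcal C$ is bounded in absolute value by $3\phi$.

We apply Itô's formula to $\mathcal C$, after mollifying $\chi$ and using the continuity of $X$. The operator $\frac12(\partial_x^2+\partial_y^2)$ turns the kernel of $\mathcal C$ into $\psi\chi''+\frac14\psi''\chi$. Migration therefore contributes $\mathcal D-4\langle u(1-u),\psi\rangle+O(\delta^3)$ to the drift. Selection and the Itô correction contribute $O(\mathcal H)$. Hence

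$$\mathcal L\mathcal C\ge\mathcal D-C\mathcal H-C\delta^3.$$

*Step 2: a Lyapunov function.* Let $\lambda'=2S-C_1\delta$ and

$$F=\exp\big(-\lambda'\langle u,\phi\rangle-\delta\,\mathcal C\big).$$

By Itô's formula and $\phi^2\le\phi$,

$$\frac{\mathcal LF}F\le\Big(-\lambda'S+\tfrac12(\lambda'+3\delta)^2+C\delta\Big)\mathcal H+C\delta^3-\delta\mathcal D.$$

Since $-\lambda'S+\frac12(\lambda')^2=-\frac12\lambda'C_1\delta$, the bracket is negative if $C_1$, and then $\ell$, is large. Thus $\mathcal LF\le(C\delta^3-\delta\mathcal D)F$.

Let $A$ be the set of cells contained in $[3\delta\ell,\ell-3\delta\ell]$. They cover all but a length $7\delta\ell$ of $I$. Put

$$c=\delta^2/4,\qquad f=e^{-\lambda'(1-8\delta)\ell},\qquad f_0=e^{-(16S+3)\delta\ell}.$$

We claim that

$$\mathcal LF\le-cF+f\qquad\text{on }\mathcal S_A.\tag{15}$$

If every cell of $A$ has mass greater than $1-\delta$, then $F\le f$, and (15) follows. Otherwise, either some cell of $A$ has mass in $[\delta,1-\delta]$, or two adjacent cells have masses above $1-\delta$ and below $\delta$. In both cases there are equal or adjacent cells $Q,Q'\in A$ with

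$$\mathcal D\ge\int_Qu\int_{Q'}(1-u)\ge\delta/2.$$

Then $\mathcal LF\le-cF$, which proves (15).

*Step 3: lifetime.* At time $\zeta_A$ every cell of $A$ has mass at most $\delta$, so $F\ge f_0$. Optional stopping and (15) give

$$\mathbf P^I_u(\zeta_A\le t)\le\frac{F(u)+ft}{f_0},\qquad\mathbf E^I_u\big[F(X_t);t<\zeta_A\big]\le e^{-ct}F(u)+\frac fc.\tag{16}$$

Every state $v$ with $F(v)\le8f/c$ has the two properties required by the theorem. The bound on the mass follows from $\mathcal C\le3\ell$. The bound on the lifetime follows from (16) and $\zeta\ge\zeta_A$.

*Step 4: establishment.* Let $n=\lceil\ell^{4/5}\rceil$. By (3), with probability at least $e^{-Cn}$ the seed moves, within time $5n$, to a cell at distance at least $4n$ from the ends of $I$. Since $s\ge0$, Lemma 1.3 applies on the scale $n$. After a further time $n^2$, with probability at least $\delta_0\delta/n$, we have $\langle X,\phi\rangle\ge\delta_0n$. Because $n\gg\delta\ell$, this implies $F\le f_0/8$.

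From such a state apply (16) with $t=\lceil\ell^2\rceil$. It gives $\mathbf P(\zeta_A\le t)\le1/4$ and $\mathbf E[F(X_t);t<\zeta_A]\le2f/c$. By Markov's inequality, $F(X_t)\le8f/c$ with probability at least $1/2$. The total time used is less than $2\ell^2$. $\square$

## Appendix

### A.1. Construction of the process

*Proof of Lemma 1.2.* Consider the stepping stone model

$$dX(x)=\big[\tfrac12\Delta_\varepsilon X+s_\varepsilon X(1-X)\big](x)\,dt+\sqrt{\varepsilon^{-1}X(x)(1-X(x))}\,dB_x,\qquad x\in I\cap\varepsilon\mathbb Z,$$

with $X=0$ outside $I$. Here $\Delta_\varepsilon$ is the discrete Laplacian, and $s_\varepsilon$ and the initial data are local averages of $s$ and $u$.

By the Yamada–Watanabe argument this system is pathwise unique and $[0,1]$-valued. For fixed Brownian motions it is increasing in $u$, $s$ and $I$. Systems on disjoint intervals use disjoint families of Brownian motions. Since the coefficients are bounded, the standard Kolmogorov estimates give tightness as $\varepsilon\to0$, and limit points solve the martingale problem [17, 20]. This gives existence, tightness and part ii), also on the circle. The first moment bounds follow from the mild formulation.

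Part iii) is Shiga's duality [2, 20]; see [13] for Dirichlet and periodic boundary conditions.

For uniqueness with general $s$, carry out the same duality computation with the neutral system $Y$, which coalesces but does not branch. For any solution it gives

$$\mathbf E\prod_iX_t(x_i)=E\prod_ju(Y^j_t)+\int_0^tE\,\mathbf E\Big[\sum_is(Y^i_r)\big(1-X_{t-r}(Y^i_r)\big)\prod_jX_{t-r}(Y^j_r)\Big]dr,$$

where the products are set to zero once a particle leaves $I$.

Let $d_n(t)$ be the largest difference between the moments of order at most $n$ of two solutions. Then $d_n(t)\le2n\|s\|_\infty\int_0^td_{n+1}(r)\,dr$. Hence $d_n(t)\le\binom{n+k-1}k(2\|s\|_\infty t)^k$ for every $k$, so $d_n(t)=0$ when $2\|s\|_\infty t<1$. Iterating in time gives uniqueness of the one-dimensional distributions. Uniqueness in law and the strong Markov property follow as usual, and the Feller property follows from uniqueness and tightness. $\square$

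### A.2. Proof of Lemma 1.3

By comparison we may assume that $I=(x-3n,x+3n)$, that $s\equiv-\bar s/n^2$, and that $u$ is supported in $[x-2n,x+2n]$. Let $w=\int u$ and $V=n^{-1}\int_JX_{n^2}\in[0,1]$. Then $\mathbf EV\le w/n$.

Start two dual particles in $J$. Consider the event that they coalesce by time $n^2/2$, stay in $(x-5n/2,x+5n/2)$ until that time, and do not branch before time $n^2$. By Brownian scaling its probability is bounded below uniformly in $n\ge1$, because intersection local time scales like $n$.

Over the remaining time $n^2/2$, the heat kernel killed outside $I$ is at least a constant times $1/n$ on $[x-2n,x+2n]$. Duality therefore gives $\mathbf EV^2\ge2\delta_0w/n$ for some $\delta_0\in(0,\frac12]$ depending only on $\bar s$. Finally,

$$\mathbf P(V\ge\delta_0)\ge\mathbf EV^2-\delta_0\,\mathbf EV\ge\delta_0w/n.\qquad\square$$
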